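\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Optimal ratcheting of dividends in general risk models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the maximization of expected discounted dividends until ruin when the dividend rate is bounded and may never be lowered. For a continuum of rates, optimal strategies have so far been constructed only in models where a curve separates the change region from the non-change region. We show that no information on the shape of these regions is needed: along the path of the surplus there is a smallest non-decreasing rate that keeps the state in the non-change region, and this rate is optimal. This gives an optimal feedback strategy in the Cram\'er--Lundberg model for every claim size distribution and every finite maximal rate. It also gives one, as a weak solution that is unique in law, for every L\'evy surplus process with a Gaussian component. Both results come from a theorem on monotone control that requires neither concavity nor a Markov property, and that covers drawdown constraints as well. An example shows that curve strategies do not suffice.
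\end{abstract}

\section{Introduction}

Since the work of de Finetti \cite{defin}, an insurance portfolio has often been valued by the largest expected discounted amount of dividends that it can pay before ruin. For the Cram\'er--Lundberg model this theory rests on a general result, due to Gerber \cite{Ger69} and revisited by Azcue and Muler \cite{AM05}: whatever the claim size distribution, there is an optimal strategy of band type, and it can be read off from the value function. Barrier strategies are the special case of a single band, and their optimality needs further assumptions.

Companies are reluctant to cut dividends, which leads to the \textit{ratcheting} constraint that the dividend rate be non-decreasing. According to \cite{AAM20}, the question of the best strategy under this constraint was raised by E.~Shiu in 2006. Albrecher, B\"auerle and Bladt \cite{ABB} treated a single increase of the rate. Albrecher, Azcue and Muler then studied the full problem, for the Cram\'er--Lundberg model in \cite{AAM20} and for Brownian motion in \cite{AAM22}. They characterized the value function as a viscosity solution and approximated it with finitely many rates. In the Brownian case they showed that curve strategies are $\varepsilon$-optimal and conjectured that one of them is optimal. Guan and Xu \cite{GX24} proved this for maximal rates not exceeding the drift. Guan, Fan and Xu \cite{GFX} constructed optimal feedback strategies in the Brownian model under the more general drawdown constraint of \cite{AAM23}. For a surplus with jumps, the closest result is that of Guan and Xu \cite{GX26}. There, capital injections exclude ruin, the claim density is non-increasing, and the maximal rate is below the premium rate. Each of these constructions first shows that the change region lies on one side of a curve. To our knowledge, no optimal strategy has been identified for a general claim distribution and a continuum of rates.

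In this paper we prove the counterpart of the band theorem for ratcheting. Let $V(x,c)$ be the optimal value at surplus $x$ and current rate $c$. The non-change region consists of the states at which $V(x,c')<V(x,c)$ for all $c'>c$. Our result is that \textit{the smallest non-decreasing rate which keeps the state in this region exists and is optimal}. We prove it for the Cram\'er--Lundberg model with arbitrary claims and an arbitrary finite maximal rate (Theorem \ref{thmCL}). We also prove it for all L\'evy processes with a Gaussian component, with jumps of either sign, in which case the controlled surplus is a weak solution of its equation (Theorem \ref{thmG}).

The difficulty is that the problem is not concave and nothing is known about the boundary of the non-change region. One can therefore neither construct a reflected process by the usual methods nor verify optimality with It\^o's formula. We let the dividend rate act on the law of the surplus instead of its path, so that strategies can be compared along one path. Two observations then replace the regularity theory. First, the regret of a strategy in discrete time is a sum of terms that each involve a single rate. It follows that the maximum of two optimal strategies is optimal. Second, one loses nothing by using the optimal rate for one period and then returning to the previous rate. This move is not admissible, but it shows that one may keep the current rate for as long as a small increase would lower the value. The resulting Theorem \ref{main} holds for non-Markovian models too.

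Ratcheting is a singular control problem. For such problems, compactness arguments give the existence of weak optimal controls, though not their form, see Haussmann and Suo \cite{HS}. Descriptions by reflection were obtained under convexity by Kruk \cite{Kruk} and by Dianetti and Ferrari \cite{DF}. For concave problems in which the control does not affect the driving process, the optimal control is a running supremum, see Bank and El Karoui \cite{BEK} and Riedel and Su \cite{RS}. De Angelis, Ferrari and Moriarty \cite{DFM} show that without convexity boundaries can repel as well as reflect. We borrow the change of measure from Bene\v{s} \cite{Benes} and the discretization of the rates from \cite{AAM20,AAM22}. The derivative-free definition of the non-change region and the map $m_t$ below are those of \cite{GFX,GX26}. Our two observations are relatives of the lattice arguments of Topkis \cite{Topkis} and of the Lewy--Stampacchia inequality \cite{LS}.

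Section \ref{secmodel} states the dividend problem and the general model. Section \ref{secdiscrete} studies the problem with finitely many dates and rates. Section \ref{secopt} contains the general theorem, and Section \ref{secrisk} derives the optimal dividend strategies from it. Section \ref{secex} gives examples, and Section \ref{secconcl} lists what remains open. Three proofs of a standard nature are collected in the appendix.

\section{Model and basic results}\label{secmodel}

\subsection{The dividend problem}

Let $L$ be a L\'evy process with $L_0=0$, let $q>0$, and fix a maximal rate $0<\overline{c}<\infty$. For an initial surplus $x\geq0$ and an initial rate $c\in[0,\overline c]$, an admissible strategy is a non-decreasing, right-continuous process $C$ with values in $[c,\overline c]$, adapted to the completed filtration of $L$. Put
\[
X^C_t=x+L_t-\int_0^tC_s\,ds,\qquad \tau=\inf\{t\geq0:X^C_t<0\},
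\]
and
\begin{equation}\label{V}
J(x;C)=\E\Big[\int_0^\tau e^{-qt}C_t\,dt\Big],\qquad V(x,c)=\sup_CJ(x;C).
\end{equation}
We set $V(x,c)=0$ for $x<0$. Clearly $0\le V\leq\overline c/q$, and $V$ is non-decreasing in $x$ and non-increasing in $c$.

\begin{definition}\label{defmin}
The \textbf{non-change region} is
\[
\NC=\{(x,c)\in[0,\infty)\times[0,\overline c]:V(x,c)>V(x,c')\text{ for all }c'\in(c,\overline c]\}.
\]
Given an initial rate $c$ and a path $(x_t)_{t<\tau}$, a function $\gamma:[0,\tau)\to[c,\overline c]$ is \textbf{feasible} if it is non-decreasing and right-continuous and $(x_t,\gamma_t)\in\NC$ for all $t<\tau$. A strategy $C$ is a \textbf{minimal ratchet} if, almost surely, it is on $[0,\tau)$ the pointwise smallest feasible function for the path of $X^C$.
\end{definition}

\begin{remark}\label{nonant}\normalfont
A feasible function on $[0,T)$, $T<\tau$, can always be continued by $\overline c$. Hence the smallest feasible function on $[0,\tau)$, if it exists, is also the smallest one on $[0,T)$. In particular it does not anticipate the path. Its existence is part of what has to be proved.
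\end{remark}

\subsection{A general ratcheting model}\label{secgeneral}

Let $(\Omega,\F,(\F_t),\PP)$ satisfy the usual conditions. Let $M$ be a $d$-dimensional c\`adl\`ag martingale with $M_0=0$, $\E|M_t|^2<\infty$ and $d\langle M^i\rangle_t\leq dt$ for each $i$. The controller chooses a \textit{level} $c\in[0,1]$, which is subject to ratcheting, and an \textit{action} $a\in[0,1]$, which is not. Any compact interval of levels reduces to $[0,1]$ by an affine change. The action is needed only for the drawdown constraints of Section \ref{secex}.

The data are a reward rate $f$, a discount rate $r$ and an $\mathbb R^d$-valued kernel $\theta$. They are functions of $(\omega,t,c,a)$, jointly measurable for the predictable and Borel $\sigma$-fields. We assume that, for positive constants $q_0$, $K$ and $K_T$,
\begin{itemize}
\item[(A1)] $|f|\leq K$, $|\theta|\leq K$ and $q_0\leq r\leq K$;
\item[(A2)] for each $T$, the functions $f,r,\theta$ are $K_T$-Lipschitz in $c$ when $t\leq T$;
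\item[(A3)] $1+\theta(t,c,a)\cdot\Delta M_t\geq1/K$.
\end{itemize}
From now on $K_T$ may change from line to line, but it never depends on a control. We write $B=K/q_0$.

A \textit{control} is a pair $(u,\alpha)$ of predictable $[0,1]$-valued processes, where $u$ need not be monotone. We identify processes that agree $dt\otimes d\PP$-a.e., so that an adapted c\`adl\`ag process stands for its left limit. Evaluating the coefficients at $(t,u_t,\alpha_t)$, and writing $\mathcal E$ for the stochastic exponential, we define
\[
Z=\mathcal E\Big(\int\theta\cdot dM\Big),\qquad\Lambda_t=Z_t\,e^{-\int_0^tr\,ds},
\]
\[
\J_t(u,\alpha)=\E\Big[\int_t^\infty\frac{\Lambda_s}{\Lambda_t}f\,ds\,\Big|\,\F_t\Big],\qquad\J(u)=\sup_\alpha\E[\J_0(u,\alpha)].
\]
For $N=\int\theta\cdot dM$, the bracket $\langle N\rangle$ has a bounded density. By (A3), $\log Z\geq N-K'[N]$ for a constant $K'$. The inequalities of Gronwall and Doob show that $Z$ is a positive martingale and that
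\begin{equation}\label{moments}
\E\Big[\sup_{t\leq s\leq t+T}(Z_s/Z_t)^2\,\Big|\,\F_t\Big]\leq K_T,\qquad\E\Big[\sup_{s\leq T}\log(1/\Lambda_s)\Big]\leq K_T.
\end{equation}
In particular $|\J_t|\leq B$, and for every stopping time $\rho\leq T$,
\begin{equation}\label{stop}
\E[\Lambda_\rho]\leq e^{-q_0T}+K_T\,\PP(\rho<T)^{1/2}.
\end{equation}
The second bound in \eqref{moments} gives, for any sequence of controls and any random variables $\xi_n\geq0$,
\begin{equation}\label{equiv}
\E\Big[\xi_n\inf_{s\leq T}\Lambda^n_s\Big]\to0\quad\Longrightarrow\quad\xi_n\to0\text{ in probability}.
\end{equation}
We compare level processes by the random variable $d(u,v)=\int_0^\infty e^{-t}|u_t-v_t|\,dt$.

\begin{lemma}\label{stab}
(a) For each $T$ there is a function $\omega_T$ with $\omega_T(0^+)=0$ such that $|\J_t(u,\alpha)-\J_t(v,\alpha)|\leq\omega_T(\eta)$ whenever $t\leq T$ and $d(u,v)\leq\eta$ a.s.

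(b) If $d(u^n,v^n)\to0$ in probability, then $\J(u^n)-\J(v^n)\to0$.
\end{lemma}

Let $\Pi_c$ be the set of adapted, non-decreasing, right-continuous processes with values in $[c,1]$, and let
\[
V_t(c)=\esssup_{C\in\Pi_c,\ \alpha}\J_t(C,\alpha).
\]
The elements of $\Pi_0$ are the \textit{strategies}, with the convention $C_{0-}=0$. The family under the essential supremum is directed upwards, so $\sup_{C\in\Pi_0}\J(C)=\E[V_0(0)]$. A strategy is \textit{optimal} if it attains this supremum.

\begin{proposition}\label{version}
There is an adapted version of $V$ such that each $V_t(\cdot)$ is continuous, non-increasing and bounded by $B$, and $t\mapsto V_t(\cdot)$ is c\`adl\`ag for the supremum norm.
\end{proposition}

Lemma \ref{stab} and Proposition \ref{version} are proved in the appendix. We always use this version, and we define
\[
m_t(c)=\max\{c'\in[c,1]:V_t(c')=V_t(c)\},\qquad\NC_t=\{c\in[0,1]:m_t(c)=c\}.
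\]
For fixed $\omega$, a function $\gamma:[0,\infty)\to[0,1]$ is \textit{feasible} if it is non-decreasing and right-continuous and $\gamma_t\in\NC_t(\omega)$ for all $t$.

For a strategy $C$, a bounded stopping time $\rho$ and an $\F_\rho$-measurable level $b$, put
\[
\J^\rho(C,b)=\sup_\alpha\E\Big[\int_0^\rho\Lambda_tf\,dt+\Lambda_\rho V_\rho(b)\Big],
\]
where $\Lambda$ and $f$ belong to $(C,\alpha)$. We need one half of the dynamic programming principle.

\begin{lemma}\label{dpp}
We have $\J(C)\leq\J^\rho(C,C_\rho)$.
\end{lemma}

\textit{Proof.} On $\{C_t\geq c\}$ the strategies $C$ and $C\vee c$ agree after $t$, so $\J_t(C,\alpha)\leq V_t(c)$ there. Using all dyadic $c$ we get $\J_t(C,\alpha)\leq V_t(C_t)$. This gives the inequality, for each fixed $\alpha$, when $\rho$ takes finitely many values. A general $\rho$ is a decreasing limit of such times, and we conclude by right-continuity and \eqref{moments}.\fin

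\section{Bellman equations for finite sets of dates and rates}\label{secdiscrete}

For $n\geq1$ let $h=2^{-n}$, $t_k=kh$ and $S_n=\{0,h,2h,\dots,1\}$. We write $\lfloor c\rfloor_n$ for $c$ rounded down to $S_n$. For a strategy $C$, define the step strategy $C^{[n]}$ by $C^{[n]}_t=\lfloor C_{t_k}\rfloor_n$ on $[t_k,t_{k+1})$. Since $C$ is monotone,
\begin{equation}\label{round}
C^{[n]}\leq C\quad\text{and}\quad d(C,C^{[n]})\leq2h.
\end{equation}
If the $\F_{t_k}$-measurable level $b\in S_n$ is used on $(t_k,t_{k+1}]$, the one-step operator is
\[
\mathcal T_k^{b,\alpha}\xi=\E\Big[\int_{t_k}^{t_{k+1}}\frac{\Lambda_t}{\Lambda_{t_k}}f\,dt+\frac{\Lambda_{t_{k+1}}}{\Lambda_{t_k}}\,\xi\,\Big|\,\F_{t_k}\Big].
\]
It is monotone in $\xi$. For $c\in S_n$ we set $V^n_k(c)=0$ when $t_k=n$, and we define backwards
\begin{equation}\label{bellman}
Q^n_k(c)=\esssup_\alpha\mathcal T_k^{c,\alpha}V^n_{k+1}(c),\qquad V^n_k(c)=\max_{c'\in S_n,\ c'\geq c}Q^n_k(c').
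\end{equation}
These variables are bounded by $B$, and $V^n_k$ is non-increasing in $c$. Actions can be pasted along countable $\F_{t_k}$-measurable partitions. Hence, for each $\varepsilon>0$, one action attains the essential supremum up to $\varepsilon$ almost surely.

Suppose that the level $b_k$ is used on $(t_k,t_{k+1}]$ and that $(\xi_k)$ is bounded and adapted. Then $G_k=\int_0^{t_k}\Lambda_tf\,dt+\Lambda_{t_k}\xi_k$ satisfies
\begin{equation}\label{tele}
\E[G_{k+1}-G_k\,|\,\F_{t_k}]=\Lambda_{t_k}\big(\mathcal T_k^{b_k,\alpha}\xi_{k+1}-\xi_k\big).
\end{equation}

\begin{proposition}\label{conv}
For each $T$ there are constants $\varepsilon_n\to0$ such that, almost surely, $|V^n_k(c)-V_{t_k}(c)|\leq\varepsilon_n$ for all $n\ge T$, $t_k\leq T$ and $c\in S_n$.
\end{proposition}

\textit{Proof.} Apply \eqref{tele} to a step strategy with levels $c_k$, taking $\xi_k=V^n_k(c_{k-1})$. This shows that $V^n_j(c)$ is the essential supremum of the conditional reward on $[t_j,n]$ over all actions and all step strategies with values in $S_n\cap[c,1]$. By \eqref{round} and Lemma \ref{stab}(a) we can take $\varepsilon_n=\omega_T(2h)+Be^{-q_0(n-T)}$.\fin

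The next estimate distinguishes between a \textit{nominal} level $c_k$, which is non-decreasing, and the level $b_k\geq c_k$ that is actually used, which may go up and down.

\begin{lemma}\label{basic}
Let $T\leq n$ be an integer, and let $\nu\leq\nu'\leq T/h$ be stopping times of $(\F_{t_k})_k$. Let $c_{\nu-1}\in S_n$ be $\F_{t_\nu}$-measurable, and let $(c_k,b_k)_{k\geq\nu}$ be adapted and $S_n^2$-valued, with $c_{k-1}\leq c_k\leq b_k$. Put
\[
\Sigma=\sum_{\nu\leq k<\nu'}\big(V^n_k(c_{k-1})-Q^n_k(b_k)\big).
\]
If $(u,\alpha^0)$ is a control with $u=b_k$ on $(t_k,t_{k+1}]$ for $\nu\leq k<\nu'$, then
\begin{align*}
\J(u)\geq{}&\E\Big[\int_0^{t_\nu}\Lambda_tf\,dt+\Lambda_{t_\nu}V^n_\nu(c_{\nu-1})\Big]\\
&-K_T\,\E[\Sigma^2]^{1/2}-K_T\,\PP(t_{\nu'}<T)^{1/2}-2Be^{-q_0T},
\end{align*}
where $\Lambda$ and $f$ belong to $(u,\alpha^0)$.
\end{lemma}

\textit{Proof.} Let $\alpha=\alpha^0$ up to $t_\nu$. In each later period before $t_{\nu'}$, let $\alpha$ attain $Q^n_k(b_k)$ up to $\varepsilon$. Since $b_k\geq c_k$ and $V^n_{k+1}$ is non-increasing,
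\[
\mathcal T_k^{b_k,\alpha}V^n_{k+1}(c_k)\geq\mathcal T_k^{b_k,\alpha}V^n_{k+1}(b_k)\geq Q^n_k(b_k)-\varepsilon.
\]
All terms of $\Sigma$ are non-negative. Summing \eqref{tele} with $\xi_k=V^n_k(c_{k-1})$ therefore gives
\[
\E[G_{\nu'}]\geq\E[G_\nu]-\E\Big[\Sigma\sup_{t\leq T}\Lambda_t\Big]-\varepsilon T/h.
\]
Moreover $\J(u)\geq\E[G_{\nu'}]-2B\,\E[\Lambda_{t_{\nu'}}]$. We use \eqref{moments} and \eqref{stop} and let $\varepsilon\to0$.\fin

\section{The optimal strategies}\label{secopt}

\subsection{The lattice of optimal strategies}

For a strategy $C$ and an integer $T\leq n$, put $c_k=\lfloor C_{t_k}\rfloor_n$ and $c_{-1}=0$. We define the \textit{regret}
\begin{equation}\label{regret}
\Delta^n_T(C)=\sum_{t_k<T}\big(V^n_k(c_{k-1})-Q^n_k(c_k)\big).
\end{equation}
It is a sum of non-negative terms. It allows us to test optimality under the single measure $\PP$.

\begin{proposition}\label{criterion}
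A strategy $C$ is optimal if and only if, for every integer $T$, $\Delta^n_T(C)\to0$ in probability as $n\to\infty$.
\end{proposition}

\textit{Proof.} Let $C$ be optimal, and choose $\alpha^n$ with $\E[\J_0(C,\alpha^n)]\to\E[V_0(0)]$. Let $\Lambda^n$ belong to $(C^{[n]},\alpha^n)$. We sum \eqref{tele} up to time $n$ with $\xi_k=V^n_k(c_{k-1})$. Since $\mathcal T_k^{c_k,\alpha^n}V^n_{k+1}(c_k)\leq Q^n_k(c_k)$, we obtain
\[
\E\Big[\Delta^n_T(C)\inf_{t\leq T}\Lambda^n_t\Big]\leq\E[V^n_0(0)]-\E[\J_0(C^{[n]},\alpha^n)]+Be^{-q_0n}.
\]
The right-hand side tends to zero by Proposition \ref{conv} and Lemma \ref{stab}(a). Now \eqref{equiv} applies.

For the converse, fix $T$ and $\eta>0$. Let $\nu'$ be the first index $k$ such that the sum of the terms of \eqref{regret} up to and including $k$ exceeds $\eta$, and let $\nu'=T/h$ if there is none. This is a stopping time, because the term of index $k$ is $\F_{t_k}$-measurable. Lemma \ref{basic} with $\nu=0$ and $b_k=c_k$ gives
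\[
\J(C^{[n]})\geq\E[V^n_0(0)]-K_T\eta-K_T\,\PP(\Delta^n_T(C)>\eta)^{1/2}-2Be^{-q_0T}.
\]
Letting $n\to\infty$, then $\eta\to0$, and then $T\to\infty$, we find $\J(C)\geq\E[V_0(0)]$.\fin

\begin{proposition}\label{lattice}
If $C$ and $C'$ are optimal, then so are $C\vee C'$ and $C\wedge C'$. The right-continuous version of a monotone limit of optimal strategies is optimal.
\end{proposition}

\textit{Proof.} Rounding commutes with $\vee$ and $\wedge$, and each of the quantities $V^n_k(c_{k-1})$ and $Q^n_k(c_k)$ involves only one level. Hence, for every $\omega$,
\[
\Delta^n_T(C\vee C')+\Delta^n_T(C\wedge C')=\Delta^n_T(C)+\Delta^n_T(C').
\]
All four regrets are non-negative, so the first claim follows from Proposition \ref{criterion}. The second follows from Lemma \ref{stab}(b).\fin

\subsection{Strategies that move only when the value is unchanged}

Let $\delta=2^{-i}$. Fix a bounded stopping time $\rho$ and an $\F_\rho$-measurable level $\ell_0\in S_i$. Put $\ell_l=\ell_0+l\delta$, $\rho_0=\rho$ and
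\[
\rho_l=\inf\{t\geq\rho_{l-1}:V_t(\ell_{l-1})=V_t(\ell_l)\},\qquad l\geq1,
\]
with $\rho_l=\infty$ if $\ell_l>1$. These are stopping times. The \textit{$\delta$-rule} started at $(\rho,\ell_0)$ is the process $R$ that equals $\ell_l$ on $[\rho_l,\rho_{l+1})$. By construction and by right-continuity of $V$,
\begin{align}
&V_{\rho_l}(\ell_{l-1})=V_{\rho_l}(\ell_l)\quad\text{on }\{\rho_l<\infty\},\ l\ge1,\label{free}\\
&R_t=1\quad\text{or}\quad V_t(R_t)>V_t(R_t+\delta),\qquad\text{for all }t\geq\rho.\label{gap}
\end{align}

\begin{proposition}\label{rule}
Let $C$ be a strategy, and let $u$ equal $C$ on $[0,\rho)$ and $R$ on $[\rho,\infty)$. Then
\[
\J(u)\geq\J^\rho(C,\ell_0)-\omega_0(\delta).
\]
\end{proposition}

\textit{Proof.} Fix an action $\alpha^0$, an integer $T\geq\rho+1$ and $n\geq\max\{i,T\}$. Let $\nu$ be the first index with $t_\nu\geq\rho$, and let $\nu'=T/h$. As nominal levels we take $c_{\nu-1}=\ell_0$ and $c_k=R_{t_k}$ for $k\geq\nu$. Let $b_k$ be the smallest maximizer of $Q^n_k$ on $S_n\cap[c_k,1]$, so that $Q^n_k(b_k)=V^n_k(c_k)$. Let $u^n$ equal $C$ up to $t_\nu$, equal $b_k$ on $(t_k,t_{k+1}]$ for $\nu\leq k<\nu'$, and equal $R$ after $T$.

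We first apply Lemma \ref{basic} to $u^n$. Let $t_{k_l}$ be the first grid time that is at least $\rho_l$. Then
\[
\Sigma=\sum_{\nu\leq k<\nu'}\big(V^n_k(c_{k-1})-V^n_k(c_k)\big)=\sum_{l\geq1:\ t_{k_l}<T}\big(V^n_{k_l}(\ell_{l-1})-V^n_{k_l}(\ell_l)\big).
\]
The last sum has at most $2^i$ terms, each bounded by $2B$. Each term tends to zero as $n\to\infty$, by Proposition \ref{conv}, right-continuity and \eqref{free}. In the same way $V^n_\nu(\ell_0)\to V_\rho(\ell_0)$. Dominated convergence gives
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\J(u^n)\geq\E\Big[\int_0^\rho\Lambda_tf\,dt+\Lambda_\rho V_\rho(\ell_0)\Big]-2Be^{-q_0T},
\end{equation}
where $\Lambda$ and $f$ belong to $(C,\alpha^0)$.

Next we show that $u^n$ stays close to $u$. Fix $\omega$ outside a null set, and fix $t\in(\rho,T)$ at which both $R$ and $V$ are continuous. This excludes only countably many $t$. Let $k$ be such that $t\in(t_k,t_{k+1}]$. For large $n$ we have $k\geq\nu$ and $c_k=R_t$. If $R_t=1$, then $b_k=1$. Otherwise \eqref{gap} and Proposition \ref{conv} give $V^n_k(c_k)>V^n_k(c_k+\delta)$ for large $n$. By \eqref{bellman} this forces $b_k<c_k+\delta$. In both cases $|u^n_t-u_t|\leq\delta$ for large $n$. For $t<\rho$ and $t>T$ the two processes agree.

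Let $v^n_t$ be the point of $[u_t-\delta,u_t+\delta]$ closest to $u^n_t$. We have shown that $d(u^n,v^n)\to0$ a.s., and clearly $d(v^n,u)\leq\delta$. Lemma \ref{stab} yields $\J(u)\geq\limsup_n\J(u^n)-\omega_0(\delta)$. We combine this with \eqref{liminf}, let $T\to\infty$, and take the supremum over $\alpha^0$.\fin

As $\delta$ decreases, the $\delta$-rules increase, and they never overtake a feasible function. This gives the following way to restart a strategy.

\begin{lemma}\label{restart}
Let $C$ be a strategy, $\rho$ a bounded stopping time, and $b\geq C_{\rho-}$ an $\F_\rho$-measurable level. There is a strategy $C'$ such that
\begin{itemize}
\item[(a)] $C'=C$ on $[0,\rho)$ and $C'_\rho\geq b$;
\item[(b)] $C'\leq\gamma$ on $[\rho,\infty)$ for every feasible $\gamma$ with $\gamma_\rho\geq b$;
\item[(c)] $\J(C')\geq\J^\rho(C,b)$.
\end{itemize}
\end{lemma}

\textit{Proof.} Let $R^i$ be the $2^{-i}$-rule started at $(\rho,\lfloor b\rfloor_i)$, with levels $\ell_l$ and times $\rho_l$. Let $\gamma$ be feasible with $\gamma_\rho\geq b$. We claim that $\gamma_{\rho_l}\geq\ell_l$ whenever $\rho_l<\infty$. This holds for $l=0$. If it holds for $l-1$, then $\gamma_{\rho_l}\geq\ell_{l-1}$. By \eqref{free}, $V_{\rho_l}$ is constant on $[\ell_{l-1},\ell_l]$, so feasibility excludes $\gamma_{\rho_l}\in[\ell_{l-1},\ell_l)$. This proves the claim, and hence $R^i\leq\gamma$.

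The same induction applies to $R^{i+1}$ in place of $\gamma$. Indeed, $R^{i+1}$ takes values in $S_{i+1}$, so by \eqref{gap} it cannot lie in $[\ell_{l-1},\ell_l)$ at time $\rho_l$. Thus $R^i\leq R^{i+1}$.

Define $C'$ as $C$ on $[0,\rho)$, and as the right-continuous version of $\sup_iR^i$ on $[\rho,\infty)$. This is a strategy satisfying (a), and (b) holds because $\gamma$ is right-continuous. Let $u^i$ equal $C$ before $\rho$ and $R^i$ from $\rho$ on. Then $d(u^i,C')\to0$. Since $V_\rho(\lfloor b\rfloor_i)\geq V_\rho(b)$, Proposition \ref{rule} gives $\J(u^i)\geq\J^\rho(C,b)-\omega_0(2^{-i})$. Now (c) follows from Lemma \ref{stab}(b).\fin

\subsection{Optimality of the minimal ratchet}

We can now prove the general theorem.

\begin{theorem}\label{main}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] There is a strategy $\Gamma$ which is, almost surely, the pointwise smallest feasible function. This strategy is optimal.
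\item[(ii)] Almost surely, $\Gamma_t=m_t(\Gamma_{t-})$ for all $t\geq0$.
\item[(iii)] If $r$ does not depend on $a$, and $f$ and $\theta$ are affine in $a$, then there is an action $\alpha$ with $\J_0(\Gamma,\alpha)=V_0(0)$.
\end{itemize}
\end{theorem}

\textit{Proof.} (i) Let $\mathcal O$ be the set of optimal strategies that almost surely lie below every feasible function. We use twice that, for a feasible $\gamma$,
\begin{equation}\label{push}
\gamma_t\geq c\quad\Longrightarrow\quad\gamma_t\geq m_t(c).
\end{equation}

Apply Lemma \ref{restart} with $\rho=0$ and $b=m_0(0)$. The resulting strategy is optimal by (c). It lies below every feasible function by (b) and \eqref{push}. So $\mathcal O$ is not empty.

By Proposition \ref{lattice}, $\mathcal O$ is stable under $\vee$. Hence there is an increasing sequence in $\mathcal O$ along which $\E\int_0^\infty e^{-t}C_t\,dt$ tends to its supremum over $\mathcal O$. The right-continuous version $\Gamma$ of its limit belongs to $\mathcal O$ and attains this supremum. For $C\in\mathcal O$ we have $C\vee\Gamma\in\mathcal O$. By right-continuity it follows that, almost surely, $C_t\leq\Gamma_t$ for all $t$.

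It remains to show that $\Gamma$ is feasible. Let $\rho$ be a bounded stopping time, and apply Lemma \ref{restart} to $\Gamma$ with $b=m_\rho(\Gamma_\rho)$. By Lemma \ref{dpp},
\[
\J(C')\geq\J^\rho(\Gamma,b)=\J^\rho(\Gamma,\Gamma_\rho)\geq\J(\Gamma),
\]
so $C'$ is optimal. Every feasible $\gamma$ satisfies $\gamma_\rho\geq\Gamma_\rho$, and hence $\gamma_\rho\geq b$ by \eqref{push}. Thus $C'\in\mathcal O$, and $b\leq C'_\rho\leq\Gamma_\rho$. We have shown that
\begin{equation}\label{atrho}
\Gamma_\rho\in\NC_\rho\quad\text{a.s., for every bounded stopping time }\rho.
\end{equation}
For dyadic $c$, let $\rho^c=\inf\{t:V_t(\Gamma_t)\leq V_t(c)\}$. Suppose that $\Gamma_t\notin\NC_t$ for some $t$. Then $V_t(\Gamma_t)=V_t(c)$ for some dyadic $c>\Gamma_t$. So $\rho^c\leq t$ and $\Gamma_{\rho^c}<c$. By right-continuity $V_{\rho^c}(\Gamma_{\rho^c})\leq V_{\rho^c}(c)$, which means that $\Gamma_{\rho^c}\notin\NC_{\rho^c}$. Applying \eqref{atrho} to the countably many times $\rho^c\wedge T$, $T\in\mathbb N$, we see that this has probability zero.

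(ii) Let $\rho$ be a bounded stopping time. Lemma \ref{restart} with $b=\Gamma_{\rho-}$, the optimality of $\Gamma$, and Lemma \ref{dpp} give
\[
\J^\rho(\Gamma,\Gamma_{\rho-})\leq\J(\Gamma)\leq\J^\rho(\Gamma,\Gamma_\rho).
\]
Along a maximizing sequence of actions for the right-hand side we therefore have
\[
\E\big[\Lambda^n_\rho\,\big(V_\rho(\Gamma_{\rho-})-V_\rho(\Gamma_\rho)\big)\big]\to0.
\]
By \eqref{equiv}, $V_\rho(\Gamma_{\rho-})=V_\rho(\Gamma_\rho)$. Since $\Gamma_\rho\in\NC_\rho$, this says that $\Gamma_\rho=m_\rho(\Gamma_{\rho-})$. Countably many bounded stopping times exhaust the jumps of $\Gamma$. At all other times the claim is feasibility.

(iii) This is a weak compactness argument, which we give in the appendix.\fin

\section{Optimal dividend strategies}\label{secrisk}

We return to problem \eqref{V}. The following lemma identifies the random sets $\NC_t$ in a Markovian model.

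\begin{lemma}\label{markov}
In the model of Section \ref{secgeneral}, let the filtration be generated by $Y_0\geq0$ and an independent L\'evy process $(Y-Y_0,M)$, and put $\tau=\inf\{t:Y_t<0\}$. Suppose that $r$ and $\theta$ depend only on $c$, and that $f=\varphi(Y_{t-},c)I_{t\leq\tau}$. Let $w(y,c)$ be the value of $V_0(c)$ when $Y_0=y$. If $w(\cdot,c)$ is continuous on $[0,\infty)$ for each $c$, then almost surely
\[
V_t(c)=w(Y_t,c)I_{t<\tau}\quad\text{for all }t\text{ and }c.
\]
Consequently, on $[0,\tau)$, $\Gamma$ is the smallest feasible function for the path $Y$ in the sense of Definition \ref{defmin}, with $w$ in place of $V$.
\end{lemma}

\textit{Proof.} By the Markov property, $V^n_k(c)=w^n_k(Y_{t_k},c)I_{t_k<\tau}$, where $w^n_k(y,c)$ is the value of the discrete problem started at $y$ with horizon $n-t_k$. It differs from $w^n_0(y,c)$ by at most $Be^{-q_0(n-t_k)}$. Proposition \ref{conv} now gives the identity for dyadic $t$ and $c$. It extends to all $t$ by right-continuity. It extends to all $c$ because both sides are monotone in $c$ and the left side is continuous. Finally $\NC_t=\{1\}$ for $t\geq\tau$, which gives the last claim.\fin

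\subsection{L\'evy processes with a Gaussian component}

\begin{theorem}\label{thmG}
Let $L=\sigma W+L'$, where $\sigma>0$, $W$ is a Brownian motion and $L'$ is an independent L\'evy process without Gaussian part. For all $x\geq0$ and $c\in[0,\overline c]$ there is a filtered probability space carrying a copy of $L$, which is a L\'evy process for that filtration, and an adapted minimal ratchet $C$. The law of $(X^C,C)$ up to ruin is unique, and
\[
\E\Big[\int_0^\tau e^{-qt}C_t\,dt\Big]=V(x,c).
\]
\end{theorem}

\textit{Proof.} We use Lemma \ref{markov} with levels $\ell\in[c,\overline c]$ and
\[
Y=x+L,\qquad M=W,\qquad\theta=-\ell/\sigma,\qquad r=q,\qquad\varphi(y,\ell)=\ell.
\]
Let $C$ be a strategy of this model. By Girsanov's theorem, under $Z_T\cdot\PP$ the process $\widetilde L=L+\int C\,dt$ is a copy of $L$ on $[0,T]$, and $Y=x+\widetilde L-\int C\,dt$. Thus $Y$ is the controlled surplus, and $\J(C)$ is the expected value of the discounted dividends.

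We check that $w=V$. By Girsanov's theorem again, \eqref{bellman} is the Bellman recursion of problem \eqref{V} restricted to step strategies and to the horizon $n$. Hence $w^n_0\leq V$. Conversely, let $C$ be admissible for \eqref{V}. Since $C^{[n]}\leq C$, the step strategy is not ruined earlier. It therefore loses at most
\[
\E\int_0^\infty e^{-qt}(C_t-C^{[n]}_t)\,dt+\frac{\overline c}{q}e^{-qn},
\]
which tends to zero. So $w=V$ at all grid levels, and then at all levels by monotonicity and the continuity of $w(y,\cdot)$.

Next, use the same admissible strategy from $y$ and from $y+\varepsilon$. When the first surplus is ruined, the second is at most $\varepsilon$. With $\tau_\varepsilon=\inf\{t:\varepsilon+L_t<0\}$ we get
\[
0\leq V(y+\varepsilon,\ell)-V(y,\ell)\leq\frac{\overline c}{q}\big(1-\E[e^{-q\tau_\varepsilon}]\big).
\]
This tends to zero with $\varepsilon$, because $\sigma>0$. So Lemma \ref{markov} applies. By Theorem \ref{main}, $\Gamma$ is the smallest feasible function for $Y$ and $\J(\Gamma)=V(x,c)$.

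Let $Z$ belong to $\Gamma$. The laws of $(Y_t)_{t\leq T}$ under $Z_T\cdot\PP$ are consistent, so they define a law on the space of c\`adl\`ag paths on $[0,\infty)$. On each bounded time interval this law is equivalent to the original one. By Remark \ref{nonant}, $\Gamma$ is a minimal ratchet under it. This proves existence and optimality.

For uniqueness, take any minimal ratchet $C$, and set $C=\overline c$ from $\tau$ on. Remove the drift $-C$ on $[0,T]$ by Girsanov's theorem. Under the new measure $X^C$ has the law of $Y$. By minimality, $C$ is on $[0,T)$ the same functional of $X^C$ as $\Gamma$ is of $Y$. The density of the original measure is then the same functional of $X^C$ as $Z_T$ is of $Y$, and this determines the law.\fin

\begin{remark}\normalfont
The strategy of Theorem \ref{thmG} is a non-anticipating function of the observed surplus. We do not claim that it is adapted to the filtration of $L$. Suppose that $L$ is continuous and that $\NC=\{x\leq\zeta(c)\}\cup\{c=\overline c\}$ for a continuous, strictly increasing $\zeta$. Then the minimal ratchet is $C_t=c\vee\zeta^{-1}(\max_{s\leq t}X^C_s)$, with $\zeta^{-1}$ extended by constants. This is the curve strategy of \cite{AAM22,GX24}.
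\end{remark}

\subsection{The Cram\'er--Lundberg model}

Now let $L_t=pt-\sum_{i\leq N_t}U_i$. Here $p>0$, $N$ is a Poisson process with intensity $\lambda>0$, and the claims $U_i$ are independent of $N$ and i.i.d.\ with an arbitrary distribution $F$ on $(0,\infty)$. We put $\kappa=q+\lambda$.

\begin{lemma}\label{reg}
For $c\neq p$ the function $V(\cdot,c)$ is Lipschitz on $[0,\infty)$. If $p\leq\overline c$, then for all real $y$,
\[
\limsup_{y'\to y,\ c'\uparrow p}V(y',c')\leq V(y,p).
\]
\end{lemma}

\textit{Proof.} Let $y\geq0$. For $c<p$, paying at rate $c$ until $y+\varepsilon$ is reached gives $V(y,c)\geq e^{-\kappa\varepsilon/(p-c)}V(y+\varepsilon,c)$. For $c>p$, an additional surplus $\varepsilon$ delays ruin by at most $\varepsilon/(c-p)$. This proves the first claim.

The second claim is trivial for $y<0$. Replacing $C$ by $C\vee p$ shows that, for every $T$,
\[
V(y',c')\leq V(y'+(p-c')T,p)+\overline ce^{-qT}/q.
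\]
So it suffices to prove that $V(\cdot,p)$ is right-continuous at $y\ge0$. Let $C$ be a strategy from $(y+\varepsilon,p)$. Starting from $y$, pay at rate $p$ until $\int_0^t(C_s-p)\,ds$ reaches $\varepsilon$, and follow $C$ afterwards. The two surpluses coincide from that time on. Before it, one is ruined without the other only if a partial sum of the claims lies in $(y,y+\varepsilon]$. The loss is at most $\varepsilon$ plus $\overline c/q$ times the probability of this event, and it tends to zero uniformly in $C$.\fin

Below we use the dynamic programming principle for \eqref{V}, cf.\ \cite{AAM20}. Its upper bound follows by conditioning on the past. We need its lower bound only for a continuation value $V(\cdot,c)$ with $c\neq p$. This function is monotone and continuous, so nearly optimal strategies can be pasted along a grid of surplus values. No assumption on $F$ is involved.

\begin{theorem}\label{thmCL}
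In the Cram\'er--Lundberg model, for every claim distribution $F$, every finite $\overline c$ and every initial state $(x,c)$, there is an admissible strategy $C$ which is a minimal ratchet and satisfies $J(x;C)=V(x,c)$.
\end{theorem}

\textit{Proof. Step 1: rates on one side of $p$.} We treat a slightly more general problem. The levels $\ell$ form a compact interval. Level $\ell$ pays dividends at a rate $\pi(\ell)$, where $\pi$ is Lipschitz and never equal to $p$. It earns a bounded Borel reward $\varphi(y,\ell)$ until ruin, which is Lipschitz in $\ell$ uniformly in the surplus $y$. The initial surplus may be random, independent of the claims.

We measure time by the distance $s(t)=\int_0^t|p-\pi(\ell_v)|\,dv$ that the surplus travels between claims. In this clock the surplus is $Y_s=Y_0\pm s-\sum_{i\leq\widetilde N_s}U_i$, with the sign of $p-\pi$, and the counting process $\widetilde N$ has intensity $\lambda/|p-\pi(\ell)|$. Take as $\PP$ the measure under which $\widetilde N$ has intensity one and the claim sizes are unchanged, and put
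\[
M_s=\widetilde N_s-s,\quad\theta=\frac{\lambda}{|p-\pi(\ell)|}-1,\quad r=\frac{q}{|p-\pi(\ell)|},\quad f=\frac{\varphi(Y_{s-},\ell)}{|p-\pi(\ell)|}I_{s\leq\tau}.
\]
Then (A1)--(A3) hold.

In either clock, a strategy is given between the $j$-th and the $(j+1)$-th claim by a measurable function of time and of the first $j$ claims and their arrival times. The speed $|p-\pi|$ is bounded above and away from zero. Reparametrizing these functions claim by claim therefore gives a bijection between the strategies for the two clocks. Moreover, $Z$ is the likelihood process of a point process with intensity $1+\theta$ with respect to one with intensity one. (See \cite{Bremaud} for the description of adapted processes and for the likelihood.) Corresponding strategies thus have the same expected reward. Feasibility does not depend on the clock.

By Theorem \ref{main} and Lemma \ref{markov}, this problem has an optimal minimal ratchet, adapted to the initial surplus and the claims, provided that its value function is continuous in the surplus. Taking $\pi(\ell)=\varphi(y,\ell)=\ell$ and using Lemma \ref{reg}, we obtain the theorem when $\overline c<p$ and when $c>p$.

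\textit{Step 2: the initial rate $c=p\leq\overline c$.} Let
\[
A(y)=\frac1\kappa\Big(p+\lambda\int V(y-z,p)F(dz)\Big).
\]
We claim that $V(y,p)\leq A(y)$ if $(y,p)\in\NC$. This is clear if $\overline c=p$. Otherwise take $0<\delta\leq\overline c-p$ and a strategy from $(y,p)$. Let $t\in[0,\infty]$ be the time at which its rate reaches $p+\delta$ if no claim occurs. The surplus never exceeds $y$, so
\[
J(y;C)\leq(1-e^{-\kappa t})\big(A(y)+\delta/\kappa\big)+e^{-\kappa t}V(y,p+\delta).
\]
Hence $V(y,p)\leq\max\{A(y)+\delta/\kappa,\,V(y,p+\delta)\}$. Since $V(y,p)>V(y,p+\delta)$, the claim follows as $\delta\to0$.

Now pay at rate $p$ until the first time $\vartheta$ at which $(X_t,p)\notin\NC$. The surplus is constant between claims. Iterating the inequality just proved gives
\[
V(x,p)\leq\E\Big[\int_0^\vartheta e^{-qt}p\,dt+e^{-q\vartheta}V(X_\vartheta,p)\Big].
\]
If $\vartheta<\infty$ and $X_\vartheta\geq0$, let $j$ be the smallest positive integer with $p+1/j\le\overline c$ and $V(X_\vartheta,p+1/j)=V(X_\vartheta,p)$. Continue with the strategy of Step 1 from $(X_\vartheta,p+1/j)$. The resulting strategy is optimal and feasible. Every feasible function is at least $p$ before $\vartheta$ and at least $p+1/j$ at $\vartheta$. So the strategy is a minimal ratchet. This construction also allows a random initial surplus.

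\textit{Step 3: the case $c<p\leq\overline c$.} Choose $c<c_1<c_2<\dots$ with $c_j\uparrow p$. For fixed $j$, the function $v=V(\cdot,c_j)$ is Lipschitz on $[0,\infty)$. At its points of differentiability put
\[
g(y)=\kappa v(y)-(p-c_j)v'(y)-\lambda\int v(y-z)F(dz)-c_j,
\]
and put $g=0$ elsewhere. Then $g$ is bounded. It is non-negative, as one sees by paying at rate $c_j$ for a short time in the dynamic programming principle. Under the constant rate $c_j$ the surplus spends no time in null sets, and Dynkin's formula gives
\begin{equation}\label{dynkin}
v(y)=\E\Big[\int_0^\tau e^{-qt}\big(c_j+g(X_t)\big)\,dt\Big].
\end{equation}

Consider the problem of Step 1 with levels $\ell\in[c,c_j+1]$ and
\[
\pi(\ell)=\ell\wedge c_j,\qquad\varphi(y,\ell)=\ell\wedge c_j+(\ell-c_j)^+g(y).
\]
From a level $\ell\geq c_j$ it is optimal to jump to the top level $c_j+1$, and by \eqref{dynkin} the value is $v$. From a level $\ell<c_j$, both this problem and \eqref{V} consist in maximizing the dividends until the level $c_j$ is reached plus the discounted value of $v$ at that time. So the value function is $V(y,\ell\wedge c_j)$, which is continuous in $y$.

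Let $C^j$ be the optimal minimal ratchet of this problem, and let $\rho_j\leq\tau$ be the first time at which $C^j\geq c_j$. At that time $C^j$ jumps to the top level. Hence
\begin{equation}\label{window}
V(x,c)=\E\Big[\int_0^{\rho_j}e^{-qt}C^j_t\,dt+e^{-q\rho_j}V(X_{\rho_j},c_j)\Big].
\end{equation}

Below the level $c_j$, problem \eqref{V} and all auxiliary problems of index $j'\geq j$ have the same non-change region. Take a function that is feasible for one of these problems, and replace its values that are at least $c_j$ by the top level of another. The result is feasible for the other problem. Applying this along the path $Y$ of Step 1, we see that $C^j$ and $C^{j'}$ agree as long as one of them is below $c_j$. So the times $\rho_j$ increase to a limit $\rho$. We define $C$ as $C^j$ on $[0,\rho_j)$ for each $j$, and as the strategy of Step 2 from $(X_\rho,p)$ on $[\rho,\infty)$.

The claim process is quasi-left-continuous, so $X_{\rho_j}\to X_\rho$ on $\{\rho<\infty\}$. By \eqref{window}, Lemma \ref{reg} and Fatou's lemma,
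\[
V(x,c)\leq\E\Big[\int_0^\rho e^{-qt}C_t\,dt+e^{-q\rho}V(X_\rho,p)\Big]=J(x;C).
\]
So $C$ is optimal, and it is feasible by construction.

Finally, let $\gamma$ be feasible for $X^C$. The replacement above and Remark \ref{nonant} give $\gamma\geq C$ on $[0,\rho_j)$. If $\rho_j<\tau$, then $V(X_{\rho_j},\cdot)$ is constant on $[C_{\rho_j-},c_j]$ by Theorem \ref{main}(ii), where $C_{0-}=c$. This forces $\gamma_{\rho_j}\geq c_j$. Hence $\gamma_\rho\geq p$ on $\{\rho<\tau\}$, and Step 2 gives $\gamma\geq C$ on $[\rho,\tau)$.\fin

\section{Examples}\label{secex}

\subsection{A model in which no curve strategy is optimal}

Fix $p$, $\lambda$ and $q$, and let all claims equal $1$. For small $\varepsilon>0$ take $\overline c=p-\varepsilon$ and $c=p-2\varepsilon$. The function $v=V(\cdot,\overline c)$ satisfies
\[
\varepsilon v'(x)=\kappa v(x)-\lambda v(x-1)-\overline c\quad\text{a.e.}
\]
Thus $v'\leq\kappa p/(q\varepsilon)$, and $v'(x)=v'(1^-)e^{-\kappa(1-x)/\varepsilon}$ on $[0,1)$. For small $\varepsilon$ we get $v'\leq1/2$ on $[0,1/2]$. From the surplus $1$ the company survives the first claim. So $v(1)\geq\overline c/\kappa+\lambda\overline c/\kappa^2$, and $v'(1^-)\geq\lambda\overline c/(\kappa\varepsilon)>1$ for small $\varepsilon$. For every strategy, Dynkin's formula gives
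\begin{equation}\label{gain}
J(x;C)-v(x)=\E\Big[\int_0^\tau e^{-qt}(\overline c-C_t)\big(v'(X^C_t)-1\big)\,dt\Big].
\end{equation}
Let $x_1<1$ be close to $1$. Paying $c$ for a short time, or until an earlier claim, and $\overline c$ afterwards makes \eqref{gain} positive. So it is not optimal to jump to $\overline c$ at $(x_1,c)$.

Now start from $(0,c)$ and put $t_0=1/(4\varepsilon)$. Up to $t_0$ the surplus is at most $1/2$, and any claim causes ruin. Let $y_t$ be the value of $\overline c-C_t$ in the absence of claims. It is non-increasing, so for small $\varepsilon$ the quantity \eqref{gain} is at most
\[
-\frac12\int_0^{t_0}e^{-\kappa t}y_t\,dt+y_{t_0}e^{-\kappa t_0}\frac{\kappa p}{q^2\varepsilon}\leq-\frac14\int_0^{t_0}e^{-\kappa t}y_t\,dt.
\]
Hence the only optimal decision at $(0,c)$ is to jump to $\overline c$. A curve strategy that jumps to $\overline c$ at surplus $0$ does so at every surplus. Therefore no curve strategy is optimal from both initial states.

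\subsection{Drawdown constraints and non-Markovian claims}

Consider the model of Theorem \ref{thmG}, with strategies acting through the change of measure used in its proof. Fix $\varrho\in[0,1]$ and $\beta\geq0$. The company chooses a right-continuous reference rate $H_t\in[0,\overline c]$, with $H_0\geq c$ and $e^{\beta t}H_t$ non-decreasing, and a predictable dividend rate $D_t\in[\varrho H_{t-},H_{t-}]$. For $\beta=0$ this is the drawdown constraint of \cite{AAM23,GFX}. For $\beta>0$ past dividends are gradually forgotten, which is a form of the habit formation suggested in \cite{AAM22}.

The admissible reference rates are exactly the processes $H_t=\psi(t,C_t)$, where $C$ is a strategy with levels in $[c/(c+\overline c),1]$ and
\[
\psi(t,\ell)=\overline c\,\min\Big\{1,\frac{e^{-\beta t}\ell}{1-\ell}\Big\}.
\]
The function $\psi$ is Lipschitz in $\ell$, uniformly for bounded $t$. We write $D=(\varrho+(1-\varrho)a)\psi(t,\ell)$ and take $\theta=-D/\sigma$, $r=q$ and $f=D\,I_{t\leq\tau}$. All parts of Theorem \ref{main} apply. So an optimal pair $(H,D)$ exists, with $H_t=\psi(t,\Gamma_t)$.

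Here the L\'evy property of $L'$ plays no role. It can be replaced by any c\`adl\`ag process independent of $W$, observed together with the surplus. This includes renewal or self-exciting claim arrivals and a random premium rate. The sets $\NC_t$ then depend on the history, but the optimal level is still the smallest one that stays in them.

\section{Conclusion}\label{secconcl}

We have shown that the value function of the ratcheting problem determines an optimal strategy by one rule: keep the rate as low as possible while staying where every increase would lose value. The rule needs no regularity of the free boundary. It applies to the Cram\'er--Lundberg model with arbitrary claims and to all L\'evy models with a Gaussian component.

Three questions are not settled here. We do not know whether the solution in Theorem \ref{thmG} is always adapted to the driving L\'evy process. Pure-jump processes of infinite activity are not covered, because we have no equivalent change of measure that represents a change of the dividend rate for them. Finally, our theorems do not say for which claim distributions and maximal rates the non-change region is bounded by a single curve.

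\section{Appendix}

\textit{Proof of Lemma \ref{stab}.} (a) Fix $t\leq T$ and $T'>0$. For $s\geq t$, let $P_s$ and $P'_s$ be the ratios $\Lambda_s/\Lambda_t$ for $(u,\alpha)$ and $(v,\alpha)$. Let $\theta',r'$ be the coefficients along $(v,\alpha)$. Then
\[
d(P-P')=(P-P')_-\,(\theta'\cdot dM-r'\,ds)+P_-\big((\theta-\theta')\cdot dM-(r-r')\,ds\big).
\]
For $A\in\F_t$ put $g(s)=\E[I_A(P_s-P'_s)^2]$. We have $\int_t^{t+T'}|u-v|^2\,ds\leq e^{T+T'}\eta$. The It\^o isometry, (A2) and \eqref{moments} give
\[
g(s)\leq K_{T+T'}\Big(\int_t^sg(s')\,ds'+\eta\,\PP(A)\Big),\qquad t\leq s\leq t+T'.
\]
By Gronwall's lemma, $\E[(P_s-P'_s)^2\,|\,\F_t]\leq K_{T+T'}\,\eta$. For $\eta\leq1$ it follows that
\[
|\J_t(u,\alpha)-\J_t(v,\alpha)|\leq K_{T+T'}\sqrt\eta+2Be^{-q_0T'}.
\]
We take the infimum over $T'$ as $\omega_T(\eta)$.

(b) Fix $\eta>0$ and let $\rho_n=\inf\{t:\int_0^te^{-s}|u^n_s-v^n_s|\,ds\geq\eta\}$. Let $\widetilde u^n$ equal $u^n$ up to $\rho_n$ and $v^n$ afterwards. By (a), $|\J(\widetilde u^n)-\J(v^n)|\leq\omega_0(\eta)$. By \eqref{stop},
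\[
|\J(\widetilde u^n)-\J(u^n)|\leq2Be^{-q_0T}+K_T\,\PP(\rho_n<T)^{1/2}.
\]
We let $n\to\infty$, and then $T\to\infty$ and $\eta\to0$.\fin

\textit{Proof of Proposition \ref{version}.} The variable $\J_t(C,\alpha)$ depends only on the control after $t$, so we may take $C=c$ before $t$. Two such controls can be pasted along an event of $\F_t$. Hence $V_t(c)$ is the increasing limit of a sequence $\J_t(C^n,\alpha^n)$.

Let $\Lambda$ and $f$ belong to the constant control $(c,0)$. Using this control up to $t$ and $(C^n,\alpha^n)$ afterwards, we see that $G_t=\int_0^t\Lambda_sf\,ds+\Lambda_tV_t(c)$ is a supermartingale. For $s<t\leq T$ and every control, the It\^o isometry gives $\E[\,|\Lambda_t/\Lambda_s-1|\;|\,\F_s]\leq K_T\sqrt{t-s}$. Therefore
\[
V_s(c)\leq\E[V_t(c)\,|\,\F_s]+K_T\sqrt{t-s},
\]
and $0\leq\E[G_s]-\E[G_t]\leq K_T\sqrt{t-s}$. A supermartingale with continuous expectation has a c\`adl\`ag modification. Hence $V(c)$ has one too, and we choose it for each dyadic $c$.

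For $c\leq c'$, replacing $C$ by $C\vee c'$ and using Lemma \ref{stab}(a) gives
\[
0\leq V_t(c)-V_t(c')\leq\omega_T(c'-c),\qquad t\leq T.
\]
Outside one null set, these inequalities hold for all dyadic $c\le c'$, all integers $T$ and all $t<T$. The continuous extension in $c$ is the required version.\fin

\textit{Proof of Theorem \ref{main}(iii).} We follow the idea of Bene\v{s} \cite{Benes}. Along $\Gamma$, write $\theta=\theta_0+a\theta_1$ and $f=f_0+af_1$. Consider the set $\mathcal Z$ of predictable pairs $(P,P')$ with $0\leq P'\leq P$ such that $P$ agrees a.e.\ with
\[
1+\int_0^{\cdot}(P\theta_0+P'\theta_1)\cdot dM.
\]
These are exactly the pairs $(Z_-,\alpha Z_-)$ belonging to the controls $(\Gamma,\alpha)$. Since $\E[Z_t^2]$ grows at most exponentially, $\mathcal Z$ is bounded in $L^2(e^{-K't}dt\otimes d\PP)$ for large $K'$. It is convex, and it is closed by the It\^o isometry. So it is weakly compact.

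The expected reward is
\[
\E\int_0^\infty e^{-\int_0^tr\,ds}\,(P_tf_0+P'_tf_1)\,dt.
\]
Its truncations at finite horizons are continuous linear functionals, and they converge uniformly on $\mathcal Z$. Hence the reward attains its maximum, at some action $\alpha$. Then $\E[\J_0(\Gamma,\alpha)]=\J(\Gamma)=\E[V_0(0)]$. Since $\J_0(\Gamma,\alpha)\leq V_0(0)$, the two variables are equal.\fin

\begin{thebibliography}{99}
\bibitem{AAM20} Albrecher, H., Azcue, P. and Muler, N. (2020). Optimal ratcheting of dividends in insurance. \textit{SIAM J. Control Optim.} 58, 1822--1845.
\bibitem{AAM22} Albrecher, H., Azcue, P. and Muler, N. (2022). Optimal ratcheting of dividends in a Brownian risk model. \textit{SIAM J. Financial Math.} 13, 657--701. arXiv:2012.10632.
\bibitem{AAM23} Albrecher, H., Azcue, P. and Muler, N. (2023). Optimal dividends under a drawdown constraint and a curious square-root rule. \textit{Finance Stoch.} 27, 341--400.
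\bibitem{ABB} Albrecher, H., B\"auerle, N. and Bladt, M. (2018). Dividends: from refracting to ratcheting. \textit{Insurance Math. Econom.} 83, 47--58.
\bibitem{AM05} Azcue, P. and Muler, N. (2005). Optimal reinsurance and dividend distribution policies in the Cram\'er--Lundberg model. \textit{Math. Finance} 15, 261--308.
\bibitem{BEK} Bank, P. and El Karoui, N. (2004). A stochastic representation theorem with applications to optimization and obstacle problems. \textit{Ann. Probab.} 32, 1030--1067.
\bibitem{Benes} Bene\v{s}, V.E. (1971). Existence of optimal stochastic control laws. \textit{SIAM J. Control} 9, 446--472.
\bibitem{Bremaud} Br\'emaud, P. (1981). \textit{Point Processes and Queues: Martingale Dynamics.} Springer, New York.
\bibitem{DFM} De Angelis, T., Ferrari, G. and Moriarty, J. (2015). A nonconvex singular stochastic control problem and its related optimal stopping boundaries. \textit{SIAM J. Control Optim.} 53, 1199--1223.
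\bibitem{defin} de Finetti, B. (1957). Su un'impostazione alternativa della teoria collettiva del rischio. \textit{Transactions of the XVth International Congress of Actuaries} 2, 433--443.
\bibitem{DF} Dianetti, J. and Ferrari, G. (2023). Multidimensional singular control and related Skorokhod problem: sufficient conditions for the characterization of optimal controls. \textit{Stochastic Process. Appl.} 162, 547--592.
\bibitem{Ger69} Gerber, H.U. (1969). Entscheidungskriterien f\"ur den zusammengesetzten Poisson-Prozess. \textit{Mitt. Verein. Schweiz. Versicherungsmath.} 69, 185--228.
\bibitem{GFX} Guan, C., Fan, J. and Xu, Z.Q. (2023). Optimal dividend payout with path-dependent drawdown constraint. arXiv:2312.01668.
\bibitem{GX24} Guan, C. and Xu, Z.Q. (2024). Optimal ratcheting of dividend payout under Brownian motion surplus. \textit{SIAM J. Control Optim.} 62, 2590--2620.
\bibitem{GX26} Guan, C. and Xu, Z.Q. (2026). Dividend ratcheting and capital injection under the Cram\'er--Lundberg model: strong solution and optimal strategy. arXiv:2604.04641.
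\bibitem{HS} Haussmann, U.G. and Suo, W. (1995). Singular optimal stochastic controls I: existence. \textit{SIAM J. Control Optim.} 33, 916--936.
\bibitem{Kruk} Kruk, \L. (2000). Optimal policies for $n$-dimensional singular stochastic control problems. Part I: the Skorokhod problem. \textit{SIAM J. Control Optim.} 38, 1603--1622.
\bibitem{LS} Lewy, H. and Stampacchia, G. (1970). On the smoothness of superharmonics which solve a minimum problem. \textit{J. Analyse Math.} 23, 227--236.
\bibitem{RS} Riedel, F. and Su, X. (2011). On irreversible investment. \textit{Finance Stoch.} 15, 607--633.
\bibitem{Topkis} Topkis, D.M. (1978). Minimizing a submodular function on a lattice. \textit{Oper. Res.} 26, 305--321.
\end{thebibliography}

\end{document}
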